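\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iL}{\mathcal{L}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\su}{\subset}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title{Self-similar graphs and slices in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

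\maketitle

\begin{abstract}
A compact set is \emph{self-similar} if it is a finite union of smaller similar copies of itself. Moreira, Xi and Zhang showed that a continuous real function on an interval with a self-similar graph is affine. We prove this in every dimension and codimension. More generally, if a linear image of a self-similar set $K$ contains a $d$-dimensional ball stably, then either $K$ lies in a $d$-plane or almost every nonempty slice has positive Hausdorff dimension. We find the exact value for homogeneous planar sets with an irrational rotation that are not totally disconnected: in \emph{every} direction, almost every line that meets $K$ meets it in dimension $\dim K-1$. These sets therefore conserve dimension in every direction, although their self-similar measures may have singular projections. No separation or Diophantine condition is needed.
\end{abstract}

{\renewcommand{\thefootnote}{}
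\footnotetext{MSC codes: Primary 28A80, Secondary 26B99, 28A75, 28A78}
\footnotetext{Key words: self-similar, graph, slice, direction, dimension conservation, Baire}}

\section{Introduction}

The graph of an affine map over a $d$-dimensional cube consists of $2^d$ copies of itself of half the size. An arc of a parabola also consists of two smaller copies of itself, but these are only affine copies. One may wonder whether a graph that is not flat can be assembled from undistorted ones.

\begin{definition}
A nonempty compact set $K\su\RR^n$ is \emph{self-similar} if $K=\bigcup_i f_i(K)$ for finitely many maps $f_i(x)=r_iO_ix+a_i$, where $0<r_i<1$ and $O_i$ is orthogonal. The sets $f_i(K)$ may overlap arbitrarily. The system is \emph{homogeneous} if $r_iO_i$ does not depend on $i$. The \emph{slices} of $K$ by a linear map $\pi:\RR^n\to\RR^d$ are the sets $K\cap\pi^{-1}(y)$. Hausdorff dimension is denoted by $\dim$, and Lebesgue measure by $\iL$.
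\end{definition}

Bandt and Kravchenko \cite{BK} showed that a self-similar set spanning $\RR^n$ has no tangent hyperplane, which rules out curved smooth graphs. Moreira, Xi and Zhang \cite{MXZ} removed the smoothness assumption for real functions on an interval. Their theorem is the case $d=m=1$ of the following problem.

\begin{question}\label{q:graph}
Let $A\su\RR^d$ have nonempty interior, and suppose that the graph of $f:A\to\RR^m$ is self-similar. Must $f$ be affine?
\end{question}

We show that the answer is yes for all $d$ and $m$.

A graph has the smallest possible slices in one direction, so this leads to the problem of how small slices can be. Let $K\su\RR^2$ be self-similar with $s=\dim K>1$, and suppose that some $O_i$ is an irrational rotation. Marstrand's slicing theorem deals with almost every direction. Whether \emph{every} direction behaves typically is a well-known problem, see \cite{FFJ} and the introduction of \cite{R1}. Typical behaviour implies \emph{dimension conservation} in the sense of Furstenberg \cite{Fu}: for some $t\ge0$,
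\[
t+\dim\{y:\dim(K\cap\pi^{-1}(y))\ge t\}\ge\dim K .
\]

Falconer and Jin \cite{FJ} found slices of dimension greater than $s-1-\e$ outside a zero-dimensional set of directions. For a class of sets they treated all directions, with lower box dimension in place of Hausdorff dimension. Rapaport \cite{R2} obtained the value $s-1$ in all directions for strongly separated homogeneous systems whose linear part avoids an exceptional set of dimension zero. Recently Jin and Sahlsten proved dimension conservation in all directions when $n\ge3$ and the rotations are dense in $SO(n)$ \cite{JS1}, and treated the plane under Diophantine conditions \cite{JS2}. The results of \cite{R2,JS1,JS2} rest on the absolute continuity of projected measures, and this can fail for homogeneous systems \cite{R1}.

\begin{question}\label{q:slice}
Let $K\su\RR^2$ be a connected self-similar set, not a point, with an irrational rotation. Is it true in every direction that almost every nonempty slice has dimension $\dim K-1$?
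\end{question}

We prove that it is for all homogeneous systems, and for the wider class of Definition \ref{d:lattice}. We do not settle Question \ref{q:slice} outside that class.

In both results topology enters only through the following notion, which is modelled on the stable intersections of Moreira and Yoccoz \cite{MY}.

\begin{definition}
A linear map $\pi:\RR^n\to\RR^d$ is \emph{stable} on $K$ if some ball of $\RR^d$ is contained in $P(K)$ for all linear maps $P$ close enough to $\pi$.
\end{definition}

One step of our argument resembles the method by which Balka and Elekes \cite{BE} proved Jankovi\'c's conjecture on rigid functions. They attach to a graph the set of directions of its chords. Continuity makes this set a union of arcs, the symmetries of the graph act on it by their linear parts, and these two facts leave very few possibilities. We consider the set of directions in which $K$ is stable. Continuity makes it nonempty, it is open, and the rotations of the system then force it to contain whole orbit closures. Hence every small piece of $K$ projects onto a set containing a ball of comparable size, and this lets us follow a slice through all scales.

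Section \ref{s:graph} answers Question \ref{q:graph} by means of a dichotomy for stable maps. Section \ref{s:slice} determines the dimension of almost every slice in every direction. In Section \ref{s:ex} we give a connected example with singular projected measures and examine the hypotheses. Section \ref{s:open} lists some problems that remain.

\section{Self-similar graphs are affine}\label{s:graph}

\begin{theorem}\label{t:graph}
Let $A\su\RR^d$ have nonempty interior. If the graph of $f:A\to\RR^m$ is self-similar, then $f$ is the restriction of an affine map.
\end{theorem}

This will be a special case of the next statement.

\begin{theorem}\label{t:dich}
Let $K\su\RR^n$ be self-similar and let $\pi:\RR^n\to\RR^d$ be stable on $K$. Then either $K$ lies in a $d$-dimensional affine subspace, or there is $\delta>0$ such that
\[
\dim(K\cap\pi^{-1}(y))\ge\delta\quad\text{for almost every }y\in\pi(K).
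\]
\end{theorem}

There are three steps. We spread stability to all pieces of $K$, then we turn overlaps between the images of pieces into a dimension estimate, and lastly we show that $K$ is flat if it is too small to force such overlaps.

We may assume that $\diam K=1$ and $\|\pi\|=1$. For a word $w=i_1\dots i_l$ write $f_w=f_{i_1}\circ\dots\circ f_{i_l}=r_wO_w+a_w$, and call $K_w=f_w(K)$ a \emph{piece}. The \emph{extensions} of $w$ are the words $wv$, including $w$ itself. Put $r_*=\min_i r_i$. If $x\in K_w$ and $0<\rho\le r_w$, then $w$ has an extension $u$ with
\begin{equation}\label{e:stop}
x\in K_u\quad\text{and}\quad r_*\rho<r_u\le\rho .
\end{equation}
Let $G$ be the closure of the set of all $O_w$. It is a closed subsemigroup of $O(n)$, hence a compact group. Set $\iP=\{\pi g:g\in G\}$. For every linear $P$ we have
\begin{equation}\label{e:ren}
P(f_w(x))=Pa_w+r_w(PO_w)(x).
\end{equation}
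Balls and cubes are closed, and cubes are parallel to the axes.

\begin{definition}
A piece $K_w$ \emph{firmly covers} a set $B\su\RR^d$ at $P$ if $B\su P'(K_w)$ for all linear maps $P'$ in a neighbourhood of $P$.
\end{definition}

\begin{theorem}\label{t:firm}
There is $c\in(0,1)$ such that at every $P\in\iP$ every piece $K_w$ firmly covers some ball of radius $cr_w$.
\end{theorem}

\begin{proof}
Take an open set $U\ni\pi$ of linear maps and a ball $B=B(y_0,\rho_0)$ with $B\su P(K)$ for all $P\in U$. For $g\in G$ there is a word $u$ with $O_u$ so close to $g^{-1}$ that $\pi gO_u\in U$. This is an open condition on $g$, so finitely many words $u$ serve all $g$. Let $r'$ be the smallest of their ratios.

Given $P\in\iP$ and $w$, we have $PO_w\in\iP$, so $PO_{wu}\in U$ for some $u$ with $r_u\ge r'$. If $P'$ is close to $P$, then $P'O_{wu}\in U$ too, and (\ref{e:ren}) gives
\[
P'(K_w)\supset P'a_{wu}+r_{wu}B\supset B(Pa_{wu}+r_{wu}y_0,\ r_{wu}\rho_0/2).
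\]
Thus $c=r'\rho_0/2$ works.
\end{proof}

Fix an integer $b\ge2$ with $2^{-b}\sqrt d\le cr_*/4$, and let $q=1-2^{-bd}$. A porosity argument shows that firmly covered cubes fill most of the image.

\begin{lemma}\label{l:fill}
Let $P\in\iP$, let $D\su\RR^d$ be a cube of side $\ell$, and let $A=\bigcup_{w\in W}K_w$, where $r_w\ge\ell$ for all $w\in W$. For every $j\ge1$ there are nonoverlapping dyadic subcubes $D_i$ of $D$, of sides $\ell_i\ge2^{-bj}\ell$, and extensions $u_i$ of words in $W$, such that $K_{u_i}$ firmly covers $D_i$ at $P$,
\[
\ell_i\le r_{u_i}\le\min(2^b\ell_i,\ell)\quad\text{and}\quad
\iL\Big((D\cap P(A))\sm\bigcup_iD_i\Big)\le q^j\ell^d .
\]
\end{lemma}

\begin{proof}
Divide $D$ into $2^{bd}$ equal cubes, and let $\frac12D$ be the cube concentric with $D$ of side $\ell/2$. If $\frac12D$ misses $P(A)$, discard one small cube that lies in $\frac12D$. Otherwise choose $x\in A$ with $Px\in\frac12D$, and take $u$ from (\ref{e:stop}) with $\rho=\ell/4$. Then $P(K_u)\su D$, and $K_u$ firmly covers a ball of radius at least $cr_*\ell/4$. By the choice of $b$ this ball contains a small cube. We select this cube and the word $u$. Here $2^{-b}\ell\le\diam P(K_u)\le r_u\le\ell/4$.

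Repeat the procedure in each of the other $2^{bd}-1$ cubes, and so on. After $j$ rounds the cubes that were neither selected nor discarded have total measure $q^j\ell^d$.
\end{proof}

\begin{definition}
A dyadic cube of side $2^{-g}$ has \emph{generation} $g$. A pair $(w,D)$ is \emph{admissible} if $D$ is a dyadic cube contained in $\pi(K_w)$. (Its side is then at most $r_w$.) A dyadic cube $D'$ is \emph{$N$-split over $w$} if $w$ has $N$ extensions $u$ such that each $\pi(K_u)$ contains $D'$, and the mutual distances of these pieces are at least the side of $D'$.
\end{definition}

\begin{theorem}\label{t:branch}
Let $k\ge1$, $N\ge2$ and $0<p\le1$, and let $H\su\NN$ have lower density at least $\gamma>0$. Suppose that for every admissible pair $(w,D)$ with $D$ of generation $g\in H$, a proportion at least $p$ of the subcubes of $D$ of generation $g+k$ are $N$-split over $w$. Then
\[
\dim(K\cap\pi^{-1}(y))\ge\frac{\gamma p\log_2N}{k}\quad\text{for almost every }y\in\pi(K).
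\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:fill} to the dyadic unit cubes and the empty word, and let $j\to\infty$. It shows that almost every point of $\pi(K)$ lies in the cube of an admissible pair. So it is enough to consider almost every $y\in D_0$ for a fixed admissible pair $(w_0,D_0)$, say of generation $g_0$.

Let $g_1$ be the least element of $H$ with $g_1\ge g_0$, and let $g_{j+1}$ be the least one with $g_{j+1}\ge g_j+k$. Then $H\cap[g_0,g_{j+1})$ has at most $jk$ elements, hence
\begin{equation}\label{e:dens}
\liminf_{j\to\infty}jk/g_{j+1}\ge\gamma .
\end{equation}
For each pair in the hypothesis, mark exactly $\lceil p2^{kd}\rceil$ of the split subcubes, and fix a list of $N$ extensions for each marked cube. Put $p'=2^{-kd}\lceil p2^{kd}\rceil$.

Choose $y$ uniformly in $D_0$, and independently choose independent uniform $\xi_1,\xi_2,\dots\in\{1,\dots,N\}$. Let $D(g)$ be the almost surely unique dyadic cube of generation $g$ containing $y$. We define words $w_j$ for which $(w_j,D(g_{j+1}))$ is admissible. If $D(g_j+k)$ is marked for the pair $(w_{j-1},D(g_j))$, let $w_j$ be the $\xi_j$-th word on its list, and call step $j$ a split. Otherwise let $w_j=w_{j-1}$.

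The cube $D(g_j)$ and $\xi_1,\dots,\xi_{j-1}$ determine the first $j-1$ steps. Given these data, $D(g_j+k)$ is uniformly distributed among the subcubes of $D(g_j)$. The splits are therefore independent events of probability $p'$. If $S_j$ counts the splits among the first $j$ steps, then $S_j/j\to p'$ almost surely. By Fubini's theorem, for almost every $y$ this holds for almost every sequence $\xi$. Fix such a $y$.

Each split lengthens the word, so the pieces $K_{w_j}$ almost surely shrink to a point $x(\xi)$. As $y\in\pi(K_{w_j})$ for all $j$, this point lies in $K\cap\pi^{-1}(y)$. Let $\nu$ be its distribution. If the words produced by $\xi$ and $\xi'$ first differ at a step $i\le j$, then they come from the same list, so
\[
|x(\xi)-x(\xi')|\ge2^{-g_i-k}\ge2^{-g_{j+1}} .
\]
The probability that $\xi'$ produces the same first $j$ words as $\xi$ is $N^{-S_j(\xi)}$. Consequently
\[
\nu(B(x(\xi),\rho))\le N^{-S_j(\xi)}\quad\text{for }2^{-g_{j+2}}\le\rho<2^{-g_{j+1}} .
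\]
By (\ref{e:dens}), the lower local dimension of $\nu$ is at least $\gamma p(\log_2N)/k$ at $\nu$-almost every point. The mass distribution principle \cite[Prop.~2.3]{Fa} gives the same bound for the slice.
\end{proof}

The third step is a version of Mattila's alternative between flat and unrectifiable self-similar sets \cite{M1}. We include the proof because no separation is assumed.

\begin{theorem}\label{t:flat}
If $\iH^d(K)<\infty$, then $K$ lies in a $d$-dimensional affine subspace.
\end{theorem}

\begin{proof}
We may assume $d<n$. By stability, the orthogonal projection of $K$ has positive measure for a nonempty open set of $d$-planes. The Besicovitch--Federer theorem \cite[18.1]{M2} says that almost all projections of a purely $d$-unrectifiable set of finite $\iH^d$ measure are null. So $K$ has a $d$-rectifiable Borel subset $E$ with $\iH^d(E)>0$. At almost every point of $E$, the set $E$ has an approximate tangent plane and $K\sm E$ has density zero \cite[15.19, 6.2]{M2}. Thus there are $x\in K$ and a $d$-plane $V\ni x$ such that for every $\beta>0$
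\begin{equation}\label{e:tan}
\iH^d\{z\in K\cap B(x,\rho):\operatorname{dist}(z,V)\ge\beta\rho\}=o(\rho^d)\quad(\rho\to0).
\end{equation}

Suppose that $K$ lies in no $d$-plane. By compactness there is $\beta\in(0,1)$ such that every $d$-plane is at distance at least $2\beta$ from some point of $K$. Hence every piece $K_w\ni x$ has a point at distance at least $2\beta r_w$ from $V$. By (\ref{e:stop}) this point lies in a piece $K_u\su K_w$ with $r_*\beta r_w<r_u\le\beta r_w$. The piece $K_u$ is contained in the set in (\ref{e:tan}) for $\rho=r_w$, and has measure at least $(r_*\beta r_w)^d\iH^d(K)$. Since $r_w$ can be arbitrarily small, this contradicts (\ref{e:tan}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dich}]
Let $M(\rho)$ be the largest size of a $3\rho$-separated subset of $K$. If $\rho^dM(\rho)$ is bounded on $(0,1)$, then $\iH^d(K)<\infty$ and Theorem \ref{t:flat} applies.

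Otherwise fix $\rho<1$ such that $M(\rho)\alpha^d>1$, where $\alpha=cr_*\rho/2$. By (\ref{e:stop}) there are $M(\rho)$ pieces with ratios greater than $r_*\rho$ and mutual distances at least $\rho$. Let $P\in\iP$. By Theorem \ref{t:firm} the image of each of these pieces contains a ball of radius $2\alpha$. The concentric balls of radius $\alpha$ lie in $P(K)$, hence in a unit ball, so two of them meet. Therefore two of our pieces, say $K_u$ and $K_{u'}$, have images containing a common ball of radius $\alpha$.

Choose $k$ with $2^{-k}\sqrt d\le\alpha r_*/2$. Let $(w,D)$ be admissible, with $D$ of side $\ell$. Apply (\ref{e:stop}), with $\ell/2$ in place of $\rho$, to a point of $K_w$ that is mapped to the centre of $D$. We get an extension $v$ of $w$ with $\pi(K_v)\su D$ and $r_v>r_*\ell/2$. Take $u,u'$ as above for $P=\pi O_v$. By (\ref{e:ren}), the sets $\pi(K_{vu})$ and $\pi(K_{vu'})$ share a ball of radius $\alpha r_v$, and hence a dyadic subcube of $D$ of side $2^{-k}\ell$. The two pieces are at distance at least $\rho r_v\ge2^{-k}\ell$, so this subcube is $2$-split over $w$. Theorem \ref{t:branch} with $H=\NN$, $N=2$ and $p=2^{-kd}$ gives the claim with $\delta=2^{-kd}/k$.
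\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}]
Let $K$ be the graph and let $\pi$ be the projection to $\RR^d$. As $K$ is compact, $f$ is continuous. Take a ball $B(y_0,2\rho)\su A$. If $P$ is close to $\pi$, then $h(y)=P(y,f(y))$ satisfies $|h(y)-y|\le\rho$ on this ball. For $z\in B(y_0,\rho)$, the map $y\mapsto z+y-h(y)$ sends $B(y_0,2\rho)$ into itself. By Brouwer's theorem it has a fixed point, so $z\in P(K)$. Thus $\pi$ is stable.

The nonempty slices are points, so Theorem \ref{t:dich} puts $K$ in a $d$-plane $V$. Since $\pi(V)\supset A$ has interior points, $\pi|_V$ is bijective, and $f$ is affine.
\end{proof}

For $d=1$ we can treat all linear maps at once.

\begin{corollary}\label{c:cont}
Let $K\su\RR^n$ be self-similar, not totally disconnected and not contained in a line. Then every linear map $\pi:\RR^n\to\RR$ has a slice of positive dimension. In particular, if $n=2$ then $K$ has chords in every direction.
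\end{corollary}

\begin{proof}
Take a nondegenerate continuum $C\su K$. If $\pi$ is constant on $C$, some slice has dimension at least $1$. Otherwise $\pi x<\pi x'$ for some $x,x'\in C$, and $P(C)$ contains the middle third of $[\pi x,\pi x']$ for all $P$ near $\pi$. So $\pi$ is stable, and Theorem \ref{t:dich} applies.
\end{proof}

\section{Slices in every direction}\label{s:slice}

We identify the plane with $\CC$ and write $P_\theta(z)=\re(\theta z)$ for $\theta\in S^1$. The circle carries its normalised length measure.

\begin{definition}\label{d:lattice}
The maps $f_i(z)=\lambda_iz+a_i$ form an \emph{irrational lattice system} if every $\lambda_i$ has the form $\zeta\lambda^m$ with $\zeta\in Z$ and $m\ge1$. Here $Z$ is a fixed finite group of roots of unity, $0<|\lambda|<1$, and $\omega=\lambda/|\lambda|$ is not a root of unity.
\end{definition}

Homogeneous systems with an irrational rotation are the case $\lambda_i=\lambda$.

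\begin{theorem}\label{t:slice}
Let $K$ be the self-similar set of an irrational lattice system, and suppose that some $P_\theta$ is stable on $K$. Then for every $\theta\in S^1$ the set $P_\theta(K)$ contains an interval, and
\[
\dim(K\cap P_\theta^{-1}(y))=\dim K-1\quad\text{for almost every }y\in P_\theta(K).
\]
In particular, every $P_\theta$ conserves the dimension of $K$.
\end{theorem}

\begin{remark}
By the proof of Corollary \ref{c:cont}, the stability hypothesis holds whenever $K$ is not totally disconnected. It also holds if $P_\theta(K)$ has interior points for a nonmeagre set of $\theta$. Indeed, the sets $\{\theta:J\su P_\theta(K)\}$ are closed, so one of them contains an arc for some rational interval $J$.
\end{remark}

Here $G=SO(2)$. By Theorem \ref{t:firm} every $P_\theta$ is stable and the results of Section \ref{s:graph} apply to all of them, with $\iP=\{P_\theta:\theta\in S^1\}$ and common constants $b,q$. Let $s=\dim K$. For every $\theta$, almost every slice has dimension at most $\max(0,s-1)$ by \cite[7.7]{M2}. The irrational rotation prevents $K$ from lying in a line, so Theorem \ref{t:dich} shows that $s>1$. Only the lower bound is left to prove.

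We first obtain it in almost every direction, then convert it to an open condition at a single scale, and finally use equidistribution. This way of passing from almost all directions to all of them is due to Peres and Shmerkin \cite{PS} and Hochman and Shmerkin \cite{HS}, who used it for projections. What makes it work for slices is Theorem \ref{t:branch}, in which an unfavourable scale only delays the branching and never destroys a branch.

Write $\lambda_w$ for the linear part of $f_w$ and $\omega_w=\lambda_w/|\lambda_w|$. Then (\ref{e:ren}) becomes
\begin{equation}\label{e:ren2}
P_\theta(f_w(z))=P_\theta a_w+r_wP_{\theta\omega_w}(z).
\end{equation}

\begin{lemma}\label{l:ae}
For almost every $\theta$, the slice $K\cap P_\theta^{-1}(y)$ has dimension at least $s-1$ for almost every $y\in P_\theta(K)$.
\end{lemma}

\begin{proof}
Fix $1<t<s$ and let $X_\theta=\{y:\dim(K\cap P_\theta^{-1}(y))\ge t-1\}$. The Hausdorff contents of the slice are upper semicontinuous in $(\theta,y)$, so $\{(\theta,y):y\in X_\theta\}$ is a Borel set. The set $K$ has a compact subset of positive and finite $\iH^t$ measure \cite[8.13]{M2}. By Marstrand's slicing theorem \cite[10.10]{M2}, in almost every direction the slices of such a set have dimension $t-1$ for a set of $y$ of positive measure. So $\iL(X_\theta)>0$ for almost every $\theta$.

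Write $r_*=|\lambda|^L$ and put
\[
F(\theta)=\min\{\iL(X_{\theta\zeta\omega^i}):\zeta\in Z,\ 0\le i<L\}.
\]
Then $F>0$ almost everywhere. By Poincar\'e recurrence, almost every $\theta$ satisfies $\limsup_mF(\theta\omega^m)>0$. Fix such a $\theta$ and let $y\in P_\theta(K)$. For $m\ge0$, (\ref{e:stop}) gives a word $w$ with $y\in P_\theta(K_w)$ and $\lambda_w=\zeta\lambda^{m+i}$, where $\zeta\in Z$ and $0\le i<L$. By (\ref{e:ren2}), the set $X_\theta\cap P_\theta(K_w)$ contains a copy of $X_{\theta\omega_w}$ scaled by $r_w$. Hence
\[
\iL\big(X_\theta\cap B(y,|\lambda|^m)\big)\ge r_*|\lambda|^mF(\theta\omega^m).
\]
So no point of $P_\theta(K)$ is a density point of $P_\theta(K)\sm X_\theta$, and this set is null. Now let $t$ tend to $s$ along a sequence.
\end{proof}

Fix $0<\sigma<s-1$.

\begin{definition}
A point $y$ is \emph{$\rho$-rich} for $\theta$ if there are at least $\rho^{-\sigma}$ pieces, at mutual distances at least $\rho$, each of which firmly covers $B(y,\rho)$ at $P_\theta$. Let $e_\rho(\theta)$ be the measure of the set of points of $P_\theta(K)$ that are not $\rho$-rich for $\theta$.
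\end{definition}

The rich points form an $F_\sigma$ set, so $e_\rho$ is well defined.

\begin{lemma}\label{l:rich}
Each $e_\rho$ is upper semicontinuous, and $\lim_{\rho\to0}e_\rho(\theta)=0$ for almost every $\theta$.
\end{lemma}

\begin{proof}
For fixed $y$, being $\rho$-rich and lying outside $P_\theta(K)$ are both open conditions on $\theta$. Fatou's lemma gives the first claim.

For the second, let $\theta$ be as in Lemma \ref{l:ae}. Choose $\tau<1$ with $\tau(s-1)>\sigma$, and put $h=\rho^\tau$. For a square $Q$ of the grid of side $h$, let $A_Q$ be the union of the pieces $K_w$ that meet $Q$ and satisfy $r_*h<r_w\le h$. Then $A_Q$ contains $K\cap Q$ and lies in the closed $h$-neighbourhood of $Q$. Let $E_Q$ be the set of $y\in P_\theta(A_Q)$ for which no piece contained in $A_Q$ firmly covers $B(y,\rho)$ at $P_\theta$.

Cover $P_\theta(A_Q)$ by $\lceil4/r_*\rceil$ intervals of length $r_*h$, and apply Lemma \ref{l:fill} to each of them with $j=\lfloor(2b)^{-1}\log_2(h/\rho)\rfloor$. Each application produces at most $2^{bj}$ intervals $D_i$, and $E_Q$ can meet $D_i$ only within $\rho$ of its endpoints. Therefore, for small $\rho$,
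\[
\iL(E_Q)\le C(q^jh+2^{bj}\rho)\le C'h^{1+\kappa},
\]
where $C$, $C'$ and $\kappa>0$ do not depend on $\rho$ or $Q$.

Choose $0<\e<\kappa/3$ with $\tau(s-1-\e)>\sigma$. The box dimension of a self-similar set equals its Hausdorff dimension \cite[Cor.~3.3]{Fa}, so for small $\rho$ at most $h^{-s-\e}$ of the sets $A_Q$ are nonempty. By Markov's inequality, outside a set of measure $O(h^{\kappa-3\e})$ a point $y$ belongs to at most $h^{-(s-1-2\e)}$ of the sets $E_Q$. On the other hand, for almost every $y\in P_\theta(K)$ the slice has dimension at least $s-1$, so it meets at least $h^{-(s-1-\e)}$ squares once $h$ is small enough.

Thus, apart from a set whose measure tends to $0$, each $y\in P_\theta(K)$ lies in $P_\theta(A_Q)\sm E_Q$ for at least $\frac12h^{-(s-1-\e)}$ squares $Q$. At least one sixteenth of these squares have the same grid coordinates modulo $4$, and the corresponding sets $A_Q$ are at mutual distances at least $h\ge\rho$. Since $\frac1{32}h^{-(s-1-\e)}\ge\rho^{-\sigma}$ for small $\rho$, the point $y$ is $\rho$-rich.
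\end{proof}

\begin{proof}[Proof of Theorem \ref{t:slice}]
Fix an arbitrary $\theta_0\in S^1$, let $\pi=P_{\theta_0}$ and let $0<\e<\frac12$. Choose $j$ with $q^j<\e$, and then $\eta>0$ with
\begin{equation}\label{e:eta}
2^b\eta<\e\quad\text{and}\quad\frac{(bj+1)|Z|\eta}{\log_2(1/|\lambda|)}<\e .
\end{equation}
By Lemma \ref{l:rich} there is an integer $l$, with $l/(l+bj)>1-\e$, such that for $\rho=2^{-l}$ the open set $\Theta=\{\theta:e_\rho(\theta)<\eta\}$ has measure greater than $1-\eta$. Put $k=l+bj$ and $N=\lceil\rho^{-\sigma}\rceil$.

Call $m\ge0$ \emph{bad} if $\theta_0\zeta\omega^m\notin\Theta$ for some $\zeta\in Z$. The powers of $\omega$ are equidistributed and $S^1\sm\Theta$ is closed, so the bad integers have upper density at most $|Z|\eta$. Let $H$ be the set of those $g$ for which no bad $m$ satisfies
\begin{equation}\label{e:range}
2^{-g-bj}\le|\lambda|^m\le2^{-g}.
\end{equation}
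Each $m$ satisfies (\ref{e:range}) for at most $bj+1$ values of $g$, and (\ref{e:range}) implies $m\le(g+bj)/\log_2(1/|\lambda|)$. By (\ref{e:eta}), the lower density of $H$ is at least $1-\e$.

Let $(w,D)$ be admissible, with $D$ of generation $g\in H$ and length $\ell=2^{-g}$. Lemma \ref{l:fill} gives intervals $D_i\su\pi(K_{u_i})$ of total length at least $(1-\e)\ell$, where $u_i$ extends $w$ and $2^{-bj}\ell\le r_{u_i}\le\ell$. Writing $\lambda_{u_i}=\zeta\lambda^m$, we see that $m$ satisfies (\ref{e:range}). Hence $\theta_0\omega_{u_i}\in\Theta$.

By (\ref{e:ren2}), every $y\in D_i$ outside a set of measure $\eta r_{u_i}\le2^b\eta\,\iL(D_i)$ corresponds to a point that is $\rho$-rich for $\theta_0\omega_{u_i}$. For such a $y$ there are $N$ extensions of $u_i$ whose pieces are at mutual distances at least $\rho r_{u_i}\ge2^{-k}\ell$, and whose images under $\pi$ contain $B(y,2^{-k}\ell)$. So the dyadic interval of generation $g+k$ containing $y$ is $N$-split over $w$. The split intervals therefore make up a proportion at least $1-2\e$ of $D$.

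Theorem \ref{t:branch} now shows that almost every nonempty slice by $\pi$ has dimension at least
\[
(1-\e)(1-2\e)\frac{\sigma l}{l+bj}\ge(1-\e)^2(1-2\e)\sigma .
\]
Letting $\e\to0$ and $\sigma\to s-1$ along sequences, we obtain the required lower bound.
\end{proof}

\section{An example with singular projections}\label{s:ex}

Theorem \ref{t:slice} covers, for instance, every connected attractor of a pair $z\mapsto\lambda z\pm1$ with $\arg\lambda/\pi$ irrational. The next example shows that it applies to sets on which the projected self-similar measures cannot be absolutely continuous in all directions. The Fourier argument is that of \cite{NPS} and \cite{R1}.

\begin{example}
Let $\beta=3+i$ and $E=\{0,1,2,3,3+i,i,2i,3i\}$, and let $K$ be the self-similar set of the maps $z\mapsto(z+a)/\beta$ $(a\in E)$. In every direction almost every nonempty slice of $K$ has dimension $\dim K-1\in(0,1)$. However, for every self-similar measure $\mu$ of this system, $P_\theta\mu$ fails to be absolutely continuous for a comeagre set of $\theta$.
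\end{example}

\begin{proof}
The number $\beta/\bar\beta=(4+3i)/5$ is not an algebraic integer, so the rotation is irrational. We have $E/\beta\su K$ and $\beta,i\beta\in E-E$, hence $1,i\in K-K$. Thus digits at distance $1$ give intersecting pieces. Any two digits are joined by unit steps within $E$, so $K$ is connected by Hata's criterion \cite{Ha}. Theorem \ref{t:slice} applies, and $1<\dim K\le\log8/\log\sqrt{10}<2$.

The measure $\mu$ is the distribution of $\sum_{m\ge1}a_m\beta^{-m}$, where the $a_m\in E$ are independent and identically distributed. Put $\widehat\mu(\xi)=\int e^{2\pi i\re(\xi z)}\,d\mu(z)$. As $K$ has zero area, the image of $\mu$ on the torus $\CC/\ZZ[i]$ is not Haar measure. So $A=|\widehat\mu(\xi_0)|>0$ for some nonzero $\xi_0\in\ZZ[i]$. This image is invariant under multiplication by $\beta$, hence $|\widehat\mu(\beta^m\xi_0)|=A$ for all $m\ge0$. It follows that for every $T$ the open set
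\[
\{\theta:|\widehat\mu(t\theta)|>A/2\text{ for some }t>T\}
\]
is dense. For $\theta$ in all these sets the Fourier transform of $P_\theta\mu$ does not tend to zero, so this measure is not absolutely continuous.
\end{proof}

\begin{remark}
In Theorem \ref{t:dich} it is not enough that $\pi(K)$ contains a ball. Let $C$ consist of the numbers in $[0,1]$ with a base $4$ expansion using only the digits $0$ and $3$. The map $(x,y)\mapsto x+2y$ sends $C\times C$ onto $[0,3]$, and its slices have at most two points.

In Theorem \ref{t:slice} the irrationality is needed. Manning and Simon \cite{MS} proved that for a rational slope almost every slice of the Sierpi\'nski carpet has dimension strictly less than $\log8/\log3-1$. For the same reason one cannot always take $\delta=\dim K-d$ in Theorem \ref{t:dich}.
\end{remark}

\section{Open questions}\label{s:open}

The main gap is the rest of Question \ref{q:slice}.

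\begin{question}
Does Theorem \ref{t:slice} hold for every planar system with an irrational rotation and a stable projection?
\end{question}

\begin{remark}
In a lattice system the size of a piece determines its rotation up to finitely many choices. In general the rotation depends on the branch, and we cannot exclude that the branches over a typical point spend much of their time outside $\Theta$. Theorem \ref{t:dich} still gives a positive lower bound in every direction.
\end{remark}

\begin{question}
In the setting of Theorem \ref{t:dich}, is there a single number that equals the dimension of almost every nonempty slice for every $P\in\iP$?
\end{question}

Our proof of Theorem \ref{t:graph} uses a ball in the domain to obtain stability.

\begin{question}
Does Theorem \ref{t:graph} remain true if $A$ is only assumed to have positive Lebesgue measure?
\end{question}

\end{document}
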